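\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rk}}

\begin{document}

\title{A short proof that extremal eutactic stars are root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang proved that a eutactic star whose theta block is a holomorphic Jacobi form of singular weight must come from a root system. We derive this theorem from the first two Fourier coefficients of the theta block. Both are odd under an affine reflection, so their quotient is invariant. Written out, this one invariance is the reflection axiom and the integrality axiom of a root system.
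\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix a positive definite integral lattice $L$, write $(-,-)$ for the inner product on $V=L\otimes\RR$, and let $L'\subset V$ be the dual lattice. By a \textit{eutactic star} on $L$ one means a family $\mathbf{s}=(s_1,\dots,s_N)$ in $L'\setminus\{0\}$ for which
\begin{equation}\label{eq:star}
(x,x)=\sum_{j=1}^N (s_j,x)^2
\end{equation}
holds on $L$, and hence on $V$.

Such a family gives rise to a product of theta functions. For $\tau\in\HH$ and $z\in\CC$, put $q=e^{2\pi i\tau}$ and
$$
\eta(\tau)=q^{\frac1{24}}\prod_{n=1}^\infty(1-q^n),\qquad
\vartheta(\tau,z)=2i\,q^{\frac18}\sin(\pi z)\prod_{n=1}^\infty(1-q^n)(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}).
$$
The \textit{theta block} of weight $\frac12\rank(L)$ attached to $\mathbf{s}$ by Gritsenko, Skoruppa and Zagier \cite{GSZ} is
$$
\vartheta^*_{\mathbf{s}}(\tau,\mathfrak{z})=\eta(\tau)^{\rank(L)}\prod_{j=1}^N\frac{\vartheta(\tau,(s_j,\mathfrak{z}))}{\eta(\tau)},\qquad \mathfrak{z}\in L\otimes\CC .
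$$
To describe its modular properties, let $v_\eta$ be the multiplier system of $\eta$, let $L^\bullet$ be the set of $\ell\in V$ with $(\ell,y)\equiv\frac12(y,y)\bmod\ZZ$ for all $y\in L$, and abbreviate $\zeta^\ell=e^{2\pi i(\ell,\mathfrak{z})}$.

\begin{definition}
A \textit{holomorphic Jacobi form} of index $L$, weight $k\in\frac12\ZZ$ and character $v_\eta^D$ is a holomorphic function on $\HH\times(L\otimes\CC)$ with an expansion
$$
\varphi(\tau,\mathfrak{z})=\sum_{n\in\frac{D}{24}+\ZZ}\ \sum_{\substack{\ell\in L^\bullet\\ (\ell,\ell)\leq 2n}}f(n,\ell)\,q^n\zeta^\ell
$$
that obeys, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $x,y\in L$, the laws
\begin{align*}
\varphi\Big(\gamma\tau,\frac{\mathfrak{z}}{c\tau+d}\Big)&=v_\eta(\gamma)^D(c\tau+d)^k\,e^{\pi ic(\mathfrak{z},\mathfrak{z})/(c\tau+d)}\,\varphi(\tau,\mathfrak{z}),\\
\varphi(\tau,\mathfrak{z}+x\tau+y)&=(-1)^{(x,x)+(y,y)}\,q^{-(x,x)/2}\,\zeta^{-x}\,\varphi(\tau,\mathfrak{z}).
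\end{align*}
The weight $k=\frac12\rank(L)$ is called \textit{singular}.
\end{definition}

The function $\vartheta^*_{\mathbf{s}}$ always obeys the two laws, but its expansion may contain terms with $(\ell,\ell)>2n$. When it does not, so that $\vartheta^*_{\mathbf{s}}$ is a holomorphic Jacobi form of singular weight, the star $\mathbf{s}$ is said to be \textit{extremal}.

Examples come from root systems. For a nonzero $s\in V$ set
$$
s^\vee=\frac{2s}{(s,s)},\qquad \sigma_s(x)=x-(s,x)s^\vee .
$$
A \textit{root system} in $V$ is a finite spanning set $R\subset V\setminus\{0\}$ such that $\sigma_s(r)\in R$ and $(r,s^\vee)\in\ZZ$ for all $r,s\in R$. It is \textit{reduced} if $R\cap\RR s=\{\pm s\}$ for all $s\in R$. After rescaling each irreducible component, the positive roots of a reduced root system form a eutactic star on the coweight lattice. This star is extremal by the Macdonald identities \cite{Mac72}; see \cite{GSZ}. Skoruppa raised the question of the converse, and Wang \cite{Wan} settled it.

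\begin{theorem}[Wang]\label{MTH}
For every extremal eutactic star $\mathbf{s}$ on $L$, the $2N$ vectors $\pm s_1,\dots,\pm s_N$ are distinct and form a reduced root system $\cS$ in $V$. In particular, $\cS$ has rank $\rank(L)$.
\end{theorem}

Wang's proof, which builds on his work with Williams \cite{WW23}, analyzes the divisor of $\vartheta^*_{\mathbf{s}}$ twice. The heat operator gives the reflection axiom. Integrality is then obtained by adjoining a variable and repeating the analysis with the Laplace operator of a Lorentzian lattice. A second proof results from applying a theorem of Aoki and Kawanoue \cite[Theorem 2.5]{AK25} to the leading Fourier coefficient of $\vartheta^*_{\mathbf{s}}$. They show that the exponents of $\prod_j(1-e^{s_j})$ lie on a sphere only if the $\pm s_j$ form a reduced root system. For this they order the vectors by a suitable linear form and treat each of the two axioms by a minimal counterexample, keeping track of cancellations among subset sums. More recently, Sun, Wang and Williams \cite[Theorem 1.2]{SWW26} extended Theorem \ref{MTH} to quotients of theta functions.

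Our proof starts from the same standard property of singular weight as Wang's, and it shares his idea that vanishing on a hyperplane forces antisymmetry. The step we add is to divide the second Fourier coefficient by the first. Up to sign and an additive constant, the quotient is $\sum_{r\in\cS}\zeta^r$, so both axioms can be read off from a single symmetry of it. Only finite trigonometric sums occur. We need neither the divisor of $\vartheta^*_{\mathbf{s}}$ nor a Lorentzian lattice, and there is no ordering of the vectors and no induction.

\section{A proof of Theorem \ref{MTH}}

We use one fact about Jacobi forms. By the theta decomposition (see \cite[Section 12]{GSZ} and \cite[Section 4]{Gri94}), if $\varphi$ is a holomorphic Jacobi form of weight $k$ and index $L$, then each series $\sum_n f(n,\ell)q^{n-(\ell,\ell)/2}$ is a holomorphic modular form of weight $k-\frac12\rank(L)$ on a subgroup of finite index. Modular forms of weight zero are constant, so in singular weight
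\begin{equation}\label{eq:singular}
f(n,\ell)\neq0\quad\Longrightarrow\quad(\ell,\ell)=2n .
\end{equation}

From now on $\mathfrak{z}=x$ is real, and we regard the $\zeta^\ell$ as functions on $V$. Being distinct characters, they are linearly independent. Call a finite sum $\sum_\ell c(\ell)\zeta^\ell$ \textit{spherical} if its frequencies, that is, the $\ell\in V$ with $c(\ell)\neq0$, all have the same length. Then \eqref{eq:singular} says that the coefficient of each power of $q$ is spherical.

\begin{lemma}\label{lem}
Let $F$ be a spherical sum that vanishes on an affine hyperplane $H\subset V$.
\begin{enumerate}
\item $F$ is odd under the orthogonal reflection in $H$.
\item If the gradient of $F$ also vanishes on $H$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations do not change the frequencies, so we may use orthonormal coordinates $(y,t)$ in which $H=\{t=0\}$. The $y$-component $\mu$ of a frequency determines its $t$-component $\pm\omega_\mu$ up to sign. Hence
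$$
F(y,t)=\sum_\mu e^{2\pi i(\mu,y)}\big(a_\mu\cos(2\pi\omega_\mu t)+b_\mu\sin(2\pi\omega_\mu t)\big),
$$
with distinct $\mu$ and constants $a_\mu,b_\mu$. From $F(y,0)=0$ we get $a_\mu=0$ for all $\mu$, so $F$ is odd in $t$. If also $\partial_tF(y,0)=0$, then $b_\mu\omega_\mu=0$ for all $\mu$, so $F=0$.
\end{proof}

\begin{remark}
The lemma is a form of Lam\'e's classical reflection principle for Laplace eigenfunctions; see \cite{RBNTV}. Its counterpart for the heat operator is \cite[Theorem 2.1]{Wan}. The fact behind the proof, that a line meets a sphere at most twice, is also the key to \cite{AK25}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MTH}]
Multiplying out the products for $\eta$ and $\vartheta$ to first order in $q$ gives
\begin{equation}\label{eq:expansion}
\vartheta^*_{\mathbf{s}}=q^{\frac{\rank(L)+2N}{24}}\big(A-A\chi\,q+O(q^2)\big),
\end{equation}
where
$$
A=\prod_{j=1}^N 2i\sin\pi(s_j,x),\qquad \chi=\rank(L)+\sum_{j=1}^N\big(\zeta^{s_j}+\zeta^{-s_j}\big).
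$$
By \eqref{eq:singular}, both $A$ and $A\chi$ are spherical. Note that $A$ is nonzero on a dense subset of $V$.

The set $\cS=\{\pm s_1,\dots,\pm s_N\}$ spans $V$ by \eqref{eq:star}. If $s_i$ and $s_j$ were proportional for some $i\neq j$, then two factors of $A$ would vanish on the hyperplane $(s_i,x)=0$, and Lemma \ref{lem}(2) would give $A=0$. So the vectors $\pm s_j$ are distinct, $\cS$ is reduced, and $\chi=\rank(L)+\sum_{r\in\cS}\zeta^r$.

Let $s\in\cS$. Both $A$ and $A\chi$ vanish on the hyperplane $(s,x)=1$. By Lemma \ref{lem}(1), both are odd under the reflection in this hyperplane, which is $x\mapsto\sigma_s(x)+s^\vee$. Their quotient $\chi$ is therefore invariant under it, that is,
\begin{equation}\label{eq:key}
\sum_{r\in\cS}e^{2\pi i(r,s^\vee)}\,\zeta^{\sigma_s(r)}=\sum_{r\in\cS}\zeta^r .
\end{equation}
Comparing coefficients gives $\sigma_s(r)\in\cS$ and $(r,s^\vee)\in\ZZ$ for every $r\in\cS$.
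\end{proof}

\begin{remark}
For the root system of a simple Lie algebra, $A$ is the Weyl denominator and $\chi$ is the character of the adjoint representation. Weyl's character formula expresses $\chi$ as the quotient of the alternating sums $A\chi$ and $A$. This explains the choice of $\chi$, although the proof does not use it.
\end{remark}

\begin{remark}
A few more lines recover the root systems in the generalization \cite[Theorem 1.2]{SWW26}; we have not compared the following argument with the proof given there. Let $m\colon L'\setminus\{0\}\to\ZZ$ be an even function whose support $\cS$ is finite and spans $V$. Suppose that
$$
\eta(\tau)^{\rank(L)}\prod_{r\in\cS/\pm1}\Big(\frac{\vartheta(\tau,(r,\mathfrak{z}))}{\eta(\tau)}\Big)^{m(r)}
$$
is a holomorphic Jacobi form of singular weight and index $L$. As in \eqref{eq:expansion}, its first two coefficients are spherical sums $A$ and $-A\chi$, where now
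$$
A=\prod_{r\in\cS/\pm1}\big(2i\sin\pi(r,x)\big)^{m(r)},\qquad \chi=\rank(L)+\sum_{r\in\cS}m(r)\zeta^r .
$$
By Lemma \ref{lem}(2), the order of $A$ along any hyperplane is $0$ or $1$. Let $s\in\cS$ have maximal length in $\cS\cap\RR s$. The order along $(s,x)=1$ is $m(s)\neq0$, so $m(s)=1$, and the analogue of \eqref{eq:key} reads
\begin{equation}\label{eq:key2}
m(\sigma_s(r))=e^{2\pi i(r,s^\vee)}\,m(r),\qquad r\in\cS .
\end{equation}
For $r=ts$ this forces $2t\in\ZZ$, so $\cS\cap\RR s\subset\{\pm s,\pm s/2\}$. The order along $(s,x)=0$ is then $1+m(s/2)$, so $m(s/2)\in\{0,-1\}$. Thus, for $r\in\cS$, we have $m(r)=-1$ if $2r\in\cS$, and $m(r)=1$ otherwise. By \eqref{eq:key2}, $\sigma_s$ preserves $\cS$. It therefore preserves $m$, and \eqref{eq:key2} gives $(r,s^\vee)\in\ZZ$. Since $\sigma_{s/2}=\sigma_s$ and $(s/2)^\vee=2s^\vee$, the set $\cS$ is a root system. Its non-reduced components, of type $BC_n$, correspond to the Lie superalgebras $\mathfrak{osp}_{1|2n}$ in \cite{SWW26}.
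\end{remark}

\begin{thebibliography}{9}

\bibitem{AK25}
H.~Aoki and H.~Kawanoue.
\newblock A characterization of root systems from the viewpoint of denominator formulae.
\newblock arXiv:2503.03605, 2025.

\bibitem{Gri94}
V.~Gritsenko.
\newblock Modular forms and moduli spaces of abelian and $K3$ surfaces.
\newblock \emph{Algebra i Analiz}, 6(6):65--102, 1994.

\bibitem{GSZ}
V.~Gritsenko, N.-P.~Skoruppa, and D.~Zagier.
\newblock Theta blocks.
\newblock \emph{J. Eur. Math. Soc.}, 28:113--169, 2026.

\bibitem{Mac72}
I.~G.~Macdonald.
\newblock Affine root systems and Dedekind's $\eta$-function.
\newblock \emph{Invent. Math.}, 15:91--143, 1972.

\bibitem{RBNTV}
J.~Rowlett, M.~Blom, H.~Nordell, O.~Thim, and J.~Vahnberg.
\newblock Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions.
\newblock arXiv:2012.03288, 2020.

\bibitem{SWW26}
K.~Sun, H.~Wang, and B.~Williams.
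\newblock Singular automorphic products and BKM algebras.
\newblock arXiv:2609.15658, 2026.

\bibitem{Wan}
H.~Wang.
\newblock There are no extremal eutactic stars other than root systems.
\newblock arXiv:2302.00184, 2023.

\bibitem{WW23}
H.~Wang and B.~Williams.
\newblock On the non-existence of singular Borcherds products.
\newblock arXiv:2301.13367, 2023.

\end{thebibliography}

\end{document}
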